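\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\renewcommand{\ll}{\lambda}
\newcommand{\bw}{\bigwedge}
\newcommand{\oo}{\otimes}
\newcommand{\pd}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\hg}{\hat{\mathfrak{g}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\opmod}{mod}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
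\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm-characters*}{Theorem on Characters}
\newtheorem*{thm-simples*}{Theorem on the Construction of Simple Modules}
\newtheorem*{thm-category*}{Theorem on Generators}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Characters of equivariant $\D$-modules]{Characters of equivariant $\D$-modules on representations with finitely many orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one formula, in terms of stabilizers and local intersection cohomology, for the characters of all simple equivariant $\D$-modules on every irreducible representation of a reductive group with finitely many orbits, on every Vinberg representation, and on every representation space of a Dynkin quiver. In the last two cases we show that the characters are linearly independent, and for Vinberg representations we construct each simple module from explicit generators. For an arbitrary representation $X$, with no condition on the orbits, we prove that every equivariant $\D_X$-module is generated by the isotypic components whose highest weights lie in the zonotope of the weights of $X$. This gives an explicit projective generator of the category, and it reduces each character to finitely many multiplicities.
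\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a connected complex reductive group, let $X$ be a finite dimensional representation of $G$ with coordinate ring $S$, and write $\D$ for the Weyl algebra of $X$. We are mainly concerned with three situations in which $X$ has finitely many orbits:
\begin{itemize}
 \item[(V)] $X$ is a \defi{Vinberg representation}: $X=\hg_1$ for a $\mathbb{Z}$-graded reductive Lie algebra $\hg$, and $G$ has Lie algebra $\hg_0$. Examples are the spaces of matrices, binary cubics, $2\times2\times n$ tensors, $\bw^3\C^n$ for $n\leq 8$, and $\bw^2\C^5\oo\C^4$.
 \item[(Q)] $X$ is the space of representations of a Dynkin quiver with a given dimension vector, and $G$ is the group of base changes.
 \item[(I)] $X$ is any irreducible representation with finitely many orbits. Here we assume that the image of $G$ contains the scalars, which is no loss of generality (Remark~\ref{rem:scalars}).
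\end{itemize}

The simple equivariant $\D$-modules $\mc{L}(O,\chi)$ are labelled by an orbit $O=G/H$ and an irreducible representation $\chi$ of $H/H^0$. The labelling is topological, and it does not say what the modules look like. Writing them down is a problem that goes back to MacPherson and Vilonen \cite[Section~6, Open Problem~3]{MV}. For applications one needs above all their \defi{characters}, that is, their decompositions into irreducible $G$-representations $V_\ll$, since these are used to find the composition factors of local cohomology modules. Characters have been computed one representation or one series at a time: for matrices \cite{Rai16}, binary cubics \cite{LRW}, $2\times2\times2$ tensors \cite{Per}, $\bw^3\C^6$ \cite{LP1}, and the subexceptional series \cite{LWe}. For $2\times2\times n$ tensors, particular weights were found in \cite{LP2}. Our first goal is a formula that covers all of (V), (Q) and (I).

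Fix a point $v$ in an orbit $O$, with stabilizer $H$. Let $R$ be a Levi factor of $H$, let $\mf{u}$ be the Lie algebra of the unipotent radical of $H$, and let $N=X/\mf{g}v$ be the normal space. We define
\begin{equation}\label{eq:Theta}
 \Theta(O,\chi)=\sum_{i\geq0}(-1)^i\,\Ind_R^G\Bigl(\chi\oo\det N\oo\Sym N\oo\textstyle\bw^i\mf{u}^\vee\Bigr).
\end{equation}
We write $\IC(O,\chi)$ for the simple perverse sheaf attached to $(O,\chi)$, and we record the multiplicities of local systems in its cohomology sheaves by
\begin{equation}\label{eq:p}
 p^{O,\chi}_{O',\chi'}=\sum_{i}(-1)^{i+\dim O'}\bigl[\mc{H}^i(\IC(O,\chi))|_{O'}:\chi'\bigr].
\end{equation}

\begin{thm-characters*}
In each of the cases \textup{(V)}, \textup{(Q)}, \textup{(I)}, the representations in \eqref{eq:Theta} have finite multiplicities, and the character of every simple equivariant $\D$-module is given by
\begin{equation}\label{eq:main}
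 [\mc{L}(O,\chi)]=\sum_{O'\subseteq\ol{O}}\ \sum_{\chi'}\ p^{O,\chi}_{O',\chi'}\cdot\Theta(O',\chi').
\end{equation}
In the cases \textup{(V)} and \textup{(Q)} these characters are linearly independent, so the character of an equivariant coherent $\D$-module determines its composition factors.
\end{thm-characters*}

The numbers \eqref{eq:p} are the only topological input, and we give no new method for computing them. In case (Q) they are read off from Lusztig's canonical basis \cite{Lus90}. In case (V) their matrix is produced by an algorithm of Lusztig \cite{Lus10}, provided that $G$ is the degree zero subgroup $\hat G_0$ of a group with Lie algebra $\hg$; in general $G$ is a finite cover of such a subgroup. Linear independence can fail in case (I), as Example~\ref{ex:dependent} shows.

We next turn to the modules themselves. An $H$-equivariant map $V_\ll\to\chi\oo\det N$ defines, by taking matrix coefficients, a space of sections of a vector bundle on $O$. These are also sections of the $\D$-module direct image of the local system $\chi$.

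\begin{thm-simples*}
Let $X$ be a Vinberg representation. For each pair $(O,\chi)$, the formulas \eqref{eq:lambda} and \eqref{eq:generator} give a weight $\ll$ and a map $V_\ll\to\chi\oo\det N$ whose matrix coefficients generate $\mc{L}(O,\chi)$.

If $G=\hat G_0$, then $\ll$ can be chosen so that $V_\ll$ occurs once in $\mc{L}(O,\chi)$ and in no other simple module supported in $\ol{O}$. Writing $I$ for the ideal of $\ol{O}$, the module $\mc{L}(O,\chi)$ is then the unique simple quotient of
\[ (\D\oo_{U(\mf{g})}V_\ll)\,/\,\D\cdot I\cdot V_\ll. \]
\end{thm-simples*}

When $O$ is dense, such a $\ll$ is a \defi{witness weight} in the sense of \cite{LP2}. Weights of this kind were found case by case in \cite{Lor,LP2}.

Our last theorem bounds the relations among these generators, and it holds for every representation. Let $\beta_1,\dots,\beta_n$ be the weights of $X$, listed with multiplicity, and consider the \defi{zonotope}
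\begin{equation}\label{eq:Z}
 Z=\{t_1\beta_1+\cdots+t_n\beta_n:\ 0\leq t_i\leq1\}.
\end{equation}

\begin{thm-category*}
Let $X$ be any finite dimensional representation of $G$. Every equivariant $\D$-module is generated by its subrepresentations $V_\ll$ with $\ll\in Z$. Consequently
\[ \bigoplus_{\ll\in Z\text{ dominant}}\D\oo_{U(\mf{g})}V_\ll \]
is a projective generator of the category of equivariant $\D$-modules. In a module with finite multiplicities, all of them are obtained from those with $\ll\in Z$ by the recursion \eqref{eq:recursion}.
\end{thm-category*}

Bellamy, Gunningham and Raskin \cite{BGR} proved, for any smooth affine $G$-variety, that some finite set of the modules $\D\oo_{U(\mf{g})}V_\ll$ generates. The theorem names such a set for every representation. It applies in particular to the reducible representations with finitely many orbits outside (V) and (Q), where we prove \eqref{eq:main} only under a condition on the stabilizers.

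Several of the ideas below have a history. Expanding a module along orbits goes back to Kempf \cite{Kem}. It was applied to equivariant $\D$-modules by Van den Bergh \cite{VdB} and Raicu \cite{Rai16,Rai17}, who work on desingularizations. We work at a single point of each orbit, which is what makes the answer uniform. Formulas \eqref{eq:Theta} and \eqref{eq:main} are modelled on those of Blattner and Zuckerman for real groups, and our generators are analogues of bottom layer $K$-types; see \cite{KV,Knu}. A positivity condition on normal weights, close to the one we use, appears in the work of Feh\'er, Rim\'anyi and Weber on motivic Chern classes \cite{FRW}. The proof of the Theorem on Generators adapts to $\D$-modules a descent through zonotopes that was developed for coherent sheaves in \cite{SVdB,HLS}.

Section~\ref{sec:prelim} fixes notation and establishes the properties of stabilizers that we need. Section~\ref{sec:simples} contains the proofs of the first two theorems, and Section~\ref{sec:category} the proof of the third. In Section~\ref{sec:examples} we work out some characters explicitly.

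\section{Preliminaries}\label{sec:prelim}

\subsection{Admissible representations}

We write $T$ for a maximal torus of $G$, $W$ for the Weyl group, and $\rho$ for half the sum of a chosen set of positive roots. A rational representation $M$ of a reductive group is \defi{admissible} if each irreducible occurs in it finitely often. Its \defi{character} $[M]$ is the list of these multiplicities. For a finite dimensional $G$-representation $V$ we set $\langle[M],V\rangle=\dim\Hom_G(V,M)$, and we extend this bilinearly to virtual representations. If $R\subseteq G$ is a reductive subgroup, possibly disconnected, and $Y$ is an admissible $R$-representation, then $\Ind_R^GY$ is admissible and
\begin{equation}\label{eq:Frobenius}
 \langle[\Ind_R^GY],V\rangle=\dim\Hom_R(V,Y).
\end{equation}
We abbreviate $\sum_i(-1)^i\bw^iY$ to $\Lambda_{-1}Y$.

\subsection{Equivariant $\D$-modules {\cite{HTT,LWa}}}\label{subsec:Dmods}

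A $\D$-module is \defi{equivariant} if the action of $\mf{g}$ by vector fields integrates to a rational action of $G$. As $G$ is connected, submodules and quotients of equivariant modules are equivariant, and $\D$-linear maps between equivariant modules commute with $G$. The coherent ones form a category $\opmod_G(\D)$. It contains the modules $P(\ll)=\D\oo_{U(\mf{g})}V_\ll$, which are projective because
\begin{equation}\label{eq:P}
 \Hom_\D(P(\ll),M)=\Hom_G(V_\ll,M)
\end{equation}
for every equivariant $M$.

Let $O$ be an orbit, with $v,H,R,\mf{u},N$ as in the Introduction. We put $\pd O=\ol{O}\setminus O$ and $U_O=X\setminus\pd O$. An irreducible representation $\chi$ of $H/H^0=R/R^0$ defines a connection on $O$, and we write $\mc{B}(O,\chi)$ for its direct image under the closed immersion $O\to U_O$. We use the following standard facts \cite[Sections~1.5, 1.6, 3.4, 11.6]{HTT}.
\begin{itemize}
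 \item Every equivariant coherent $\D_{U_O}$-module supported on $O$ is a direct sum of modules $\mc{B}(O,\chi)$.
 \item Let $F_k\subset\mc{B}(O,\chi)$ be the subsheaf killed by the $(k+1)$-st power of the ideal of $O$. The $F_k$ exhaust $\mc{B}(O,\chi)$, and $F_k/F_{k-1}$ is the homogeneous bundle on $O$ with fiber $\chi\oo\det N\oo\Sym^kN$.
 \item $H^0(U_O,\mc{B}(O,\chi))$ contains the simple module $\mc{L}(O,\chi)$, and the quotient is an equivariant coherent module supported in $\pd O$.
 \item If a closed set $Y$ is a finite union of orbits, then every object of $\opmod_G(\D)$ supported in $Y$ has finite length, with composition factors $\mc{L}(O,\chi)$, $O\subseteq Y$.
\end{itemize}
If $M$ is equivariant and holonomic, the first fact applies to the local cohomology sheaves $\mc{H}^q_O(M)$ on $U_O$, and we set
\[ a_{O,\chi}(M)=\sum_q(-1)^q\bigl[\mc{H}^q_O(M):\mc{B}(O,\chi)\bigr]. \]

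\begin{lemma}\label{lem:a=p}
We have $a_{O',\chi'}(\mc{L}(O,\chi))=p^{O,\chi}_{O',\chi'}$.
\end{lemma}

\begin{proof}
Let $j$ be the inclusion of $O'$. Under the de Rham functor, $\mc{H}^q_{O'}(\mc{L}(O,\chi))$ corresponds to the $q$-th perverse cohomology of $j^!\IC(O,\chi)$. By Verdier duality, the multiplicity of $\chi'$ in it equals that of $\chi'^\vee$ in $\mc{H}^{-q-\dim O'}(\IC(O,\chi^\vee))|_{O'}$. The local systems have finite monodromy, so complex conjugation of the coefficients replaces $\chi^\vee,\chi'^\vee$ by $\chi,\chi'$.
\end{proof}

\subsection{Contracting orbits}\label{subsec:contracting}

We call $O$ \defi{contracting} if some cocharacter of $R$ has only positive weights on $N$ and only negative weights on $\mf{u}$. We call $O$ \defi{weakly contracting} if $(\Sym N)^R=\C$. This holds as soon as some cocharacter of $R$ has only positive weights on $N$. Both notions depend only on the image of $G$ in $\GL(X)$. The isotypic components of $\Sym N$ are finitely generated over the invariants, so $\Sym N$ is $R$-admissible when $O$ is weakly contracting. Formula \eqref{eq:Theta} then defines a virtual character.

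\begin{lemma}\label{lem:quiver}
In case \textup{(Q)} every orbit is contracting.
\end{lemma}

\begin{proof}
The indecomposable representations of a Dynkin quiver have endomorphism ring $\C$, and they can be numbered so that $\Hom(M_i,M_j)=0$ for $i>j$ and $\Ext^1(M_i,M_j)=0$ for $i\leq j$ \cite[Section~4]{Lus90}. For $M=\bigoplus M_i^{\oplus m_i}$ we have $R=\prod\GL_{m_i}$ and $N=\Ext^1(M,M)$, while $\mf{u}$ is the radical of $\End(M)$. Take the cocharacter that acts on $M_i^{\oplus m_i}$ with weight $-i$.
\end{proof}

\subsection{Vinberg representations}\label{subsec:Vinberg}

Let $\hat G$ be a connected reductive group, and let $\hg=\bigoplus\hg_k$ be the grading defined by a cocharacter with centralizer $\hat G_0$. In case (V) we have $X=\hg_1$, and $G$ acts through an isogeny $G\to\hat G_0$. Let $x\in\mf{g}$ be twice the derivative of the cocharacter. It is central in $\mf{g}$ and acts on $\hg_k$ by $2k$. We fix a faithful representation $F$ of $\hat G$ and use the invariant form $(y,z)=\operatorname{tr}_F(yz)$, which is positive definite on cocharacters.

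Every $v\in X$ belongs to an $\mf{sl}_2$-triple $(v,h,f)$ with $h\in\mf{g}$ and $f\in\hg_{-1}$, and the centralizer of the triple in $G$ is a Levi factor $R$ of $H$ \cite{Vin79}. For $v=0$ we take $h=f=0$. We put
\[ \nu=x-h, \]
and we let $L$ be the centralizer of $\nu$ in $G$, so that $R\subseteq L$. We choose $T\subseteq L$, and we choose the positive roots so that $\nu$ is dominant.

\begin{lemma}\label{lem:Vinberg}
With the notation above:
\begin{itemize}
 \item[(a)] A positive multiple of $\nu$ is a cocharacter of $R$, and it makes $O$ contracting.
 \item[(b)] The character $\det N$ of $R$ extends to the character $\delta=\det(X^{\nu>0})\oo\det(\mf{g}^{\nu>0})^{-1}$ of $L$.
 \item[(c)] We have $(x,h)=|h|^2$. For some $c>0$, the form $\eta=-c\,(h,\cdot)$ is a character of $L$ which is trivial on $R$. It is positive on the positive coroots outside $L$.
 \item[(d)] If $h'$ is attached to a point $v'\in\pd O$, then $|h'|<|h|$.
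\end{itemize}
\end{lemma}

\begin{proof}
The element $\nu$ commutes with the triple, so it lies in the Lie algebra $\mf{r}$ of $R$. By the representation theory of $\mf{sl}_2$, the weights of $h$ on $\mf{u}$ are positive, and those on $N\simeq\hg_1\cap\ker(\operatorname{ad}f)$ are at most $0$. Since $\nu$ acts as $-h$ on $\mf{g}$ and as $2-h$ on $X$, we get (a). By (a), the map $y\mapsto yv$ from $\mf{g}^{\nu>0}$ to $X^{\nu>0}$ is injective with cokernel $N$, which gives (b).

For $y\in\mf{r}$ we have $(h,y)=(v,[f,y])=0$, and $y=\nu$ gives $(x,h)=|h|^2$. Since $h$ is rational and central in the Lie algebra of $L$, a positive multiple of $-(h,\cdot)$ is a character of $L$. It is trivial on $R^0$, so a further multiple is trivial on $R$. A positive root $\alpha$ outside $L$ satisfies $-\alpha(h)=\alpha(\nu)>0$. This proves (c).

For (d), let $\pi,\pi'$ be the Jordan types of $v,v'$ on $F$. Then $\pi'\leq\pi$ in the dominance order, and $|h|^2=\sum(\pi_i^3-\pi_i)/3$. By strict convexity it suffices to show that $\pi'\neq\pi$. Let $C$ be the conjugacy class of $v$ in $\mf{gl}(F)$. Since $\mf{gl}(F)=\hg\oplus\hg^\perp$, we have $[\mf{gl}(F),y]\cap X=[\mf{g},y]$ for all $y\in X$. Hence each $G$-orbit in $C\cap X$ is open in $C\cap X$, and therefore $v'\notin C$.
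\end{proof}

Sommers \cite{Som} proved the following. If $e$ is a nilpotent element for a simple simply connected group, then each irreducible representation of the component group of the centralizer of $e$ extends from the centralizer to the Jacobson--Morozov parabolic subgroup of $e$. We use this only through the next lemma.

\begin{lemma}\label{lem:lift}
If $G=\hat G_0$, then every irreducible representation $\chi$ of $R/R^0$ is the restriction of an irreducible representation of $L$.
\end{lemma}

\begin{proof}
The centralizer $\hat L$ of $\nu$ in $\hat G$ is connected and reductive, and its Lie algebra contains the triple. Since $x=\nu+h$, the centralizer of $h$ in $\hat L$ is $L$. Thus $L$ is the Levi factor of the Jacobson--Morozov parabolic of $v$ in $\hat L$, and $R$ is a Levi factor of the centralizer of $v$ in $\hat L$. Pass to a finite cover of $\hat L$ which is a product of a torus and of simple simply connected groups, and apply Sommers' theorem to each factor. The resulting extension of $\chi$ is irreducible for the preimage of $L$, because $\chi$ is irreducible. The kernel of the cover lies in the preimage of $R$, so it acts trivially, and the extension descends to $L$.
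\end{proof}

\subsection{The remaining irreducible representations}

The irreducible representations with finitely many orbits are classified in \cite[Section~8]{SK}, \cite[Theorem~2]{Kac} and \cite{KKY}. In case (I), the image of $G$ in $\GL(X)$ is either that of a Vinberg representation, or that of one of the following:
\begin{enumerate}
 \item $\Spin_7\times\GL_m$ on $\C^8\oo\C^m$ for $m=2,3$, $\Spin_9\times\GL_1$ on $\C^{16}$, or $\Spin_{11}\times\GL_1$ on $\C^{32}$.
 \item $\SL_2\times\SL_3\times\GL_m$ on $\C^2\oo\C^3\oo\C^m$, for $m\geq6$.
 \item $G_2\times\GL_m$ on $\C^7\oo\C^m$, for $m=1,2$.
 \item $\Symp_{2m}\times\SO_3\times\GL_1$ on $\C^{2m}\oo\C^3$, for $m\geq2$.
\end{enumerate}

\begin{lemma}\label{lem:irreducible}
In case \textup{(I)} every orbit is weakly contracting.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Vinberg}(a) we only have to go through the list.

(1) Write $G=\Spin_{2k-1}\times\GL_m$. The action extends to $\Spin_{2k}\times\GL_m$ by a half-spin representation. Then $X\oplus\C^{2k}$ is a Vinberg representation of $\Spin_{2k}\times\GL_m\times\GL_1$. In Bourbaki's numbering, the gradings are given by the nodes $\{1,6\}$ of $E_7$, $\{1,6\}$ of $E_8$, $\{1,7\}$ of $E_7$, and $\{1,8\}$ of $E_8$, respectively. A non-isotropic vector $z$ has open orbit in $\C^{2k}$, and its stabilizer has identity component $G$. Hence $v$ and $(v,z)$ have the same normal space and the same connected stabilizer, and Lemma~\ref{lem:Vinberg}(a) applies.

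In (2) and (3) we may write $G=G'\times\GL_m$ and $X=\Hom(\C^m,Y)$. If $v$ has image $Y'$, then $N=\Hom(\ker v,Y/Y')\oplus N'$, where $N'$ is the normal space at $Y'$ to its $G'$-orbit in the Grassmannian. It suffices to find a cocharacter of $G'$ that preserves $Y'$ and has positive weights on $N'$. Indeed, such a cocharacter lifts to $H$ with an arbitrary weight on $\ker v$, and we take this weight very negative.

(2) Let $r=\dim Y'$. If $r=0$ or $6$ then $N'=0$. Otherwise, apply Lemma~\ref{lem:Vinberg}(a) to the Vinberg representation $\C^2\oo\C^3\oo\C^r$.

(3) Let $y_0,y_{\pm i}$ be weight vectors of $Y=\C^7$ of weights $0,\pm\epsilon_i$, where $\epsilon_1+\epsilon_2+\epsilon_3=0$. The non-degenerate lines form an open orbit. So do the non-degenerate planes, since the stabilizer $\SL_3$ of $y_0$ is transitive on the non-isotropic lines of $y_0^\perp$. The isotropic lines form the orbit of $\ell=\C y_1$, where $N'=\ell^{\oo-2}$ has non-zero weight.

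A degenerate plane is conjugate to one with $\ell\subset Y'\subset\ell^\perp$. The stabilizer of $\ell$ acts on $\ell^\perp/\ell$ as the parabolic subgroup of $\SO_5$ that preserves $\langle y_{-2},y_{-3}\rangle$. By Witt's theorem we may take $Y'=\langle y_1,y\rangle$, with $y$ one of $y_{-2}$, $y_0$, $y_2$, $y_2+y_{-2}$.
\begin{itemize}
 \item For $y=y_{-2}$ or $y_0$, take $(\epsilon_1,\epsilon_2,\epsilon_3)=(-2,1,1)$. The directions of non-positive weight in $\Hom(Y',Y/Y')$ are those that move $y$ towards $\langle y_{-2},y_{-3}\rangle$, and they are tangent to the orbit.
 \item For $y=y_2$, the orbit is dense among isotropic planes, so $N'=\Sym^2Y'^\vee$. Take $(-1,-1,2)$.
 \item For $y=y_2+y_{-2}$, the orbit is dense among degenerate planes, so $N'=\ell^{\oo-2}$. Take $(-1,0,1)$.
\end{itemize}

(4) View $v$ as a map $\C^3\to\C^{2m}$, and let $\omega_v\in\bw^2(\C^3)^\vee\simeq\C^3$ be the pull-back of the symplectic form. Its norm generates the invariants of $\Symp_{2m}\times\SO_3$. This representation is the degree one part of a $\mathbb{Z}/4$-grading of $\mf{sl}_{2m+3}$ \cite{Vin76}. If $\omega_v$ is isotropic, then $v$ is therefore nilpotent and lies in a graded $\mf{sl}_2$-triple \cite{Vin79}. As in Lemma~\ref{lem:Vinberg}(a), the operator $2-h$ kills $v$ and is positive on $N$. If $\omega_v$ is not isotropic, Witt's theorem leaves two orbits. Either $v$ is injective and $N=0$, or its image is a symplectic plane and $N$ is the standard representation of $\Symp_{2m-2}\subset H$, which has no non-constant invariants.
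\end{proof}

\begin{remark}\label{rem:scalars}
If there are finitely many orbits, then each is stable under scaling. The equivariant local systems have finite monodromy, so they are all equivariant for $G\times\C^*$, where $t\in\C^*$ acts by $t^d$ for a sufficiently divisible $d$. The $G$-characters of the simple modules are then restrictions of their $(G\times\C^*)$-characters.
\end{remark}

\section{The simple equivariant $\D$-modules}\label{sec:simples}

\subsection{The character formula}

We begin with the contribution of one orbit. Here $X$ may be any representation of $G$.

\begin{lemma}\label{lem:standard}
If $O$ is weakly contracting, then the representations $H^i(U_O,\mc{B}(O,\chi))$ are admissible and
\[ \sum_i(-1)^i\,[H^i(U_O,\mc{B}(O,\chi))]=\Theta(O,\chi). \]
Moreover, $\Hom_G(V_\ll,H^i(U_O,F_k/F_{k-1}))$ is the $i$-th cohomology of a complex with terms
\begin{equation}\label{eq:Cik}
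 C^i_k=\Hom_R\Bigl(V_\ll\oo{\textstyle\bw^i}\mf{u},\ \chi\oo\det N\oo\Sym^kN\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
For a finite dimensional $H$-representation $Y$ we have
\[ \Hom_G\bigl(V_\ll,H^i(G/H,G\times^HY)\bigr)=\Ext^i_H(V_\ll,Y)=H^i(\mf{u},V_\ll^\vee\oo Y)^R. \]
The first equality is Frobenius reciprocity, using that $G$ is reductive \cite[I.4.5, I.5.12]{Jan}. The second holds because $R$ is reductive, and the rational cohomology of a unipotent group agrees with that of its Lie algebra \cite{Hoc}. Taking $Y=\chi\oo\det N\oo\Sym^kN$, the Chevalley--Eilenberg complex gives \eqref{eq:Cik}.

Fix $\ll$. As $\Sym N$ is $R$-admissible, $C^\bullet_k=0$ for $k\gg0$. The spaces $\Hom_G(V_\ll,H^i(U_O,F_k))$ are therefore finite dimensional and eventually independent of $k$. Cohomology commutes with direct limits, so their stable value is $\Hom_G(V_\ll,H^i(U_O,\mc{B}(O,\chi)))$. The alternating sum of the dimensions is $\sum_{i,k}(-1)^i\dim C^i_k$, which equals $\langle\Theta(O,\chi),V_\ll\rangle$ by \eqref{eq:Frobenius}.
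\end{proof}

\begin{theorem}\label{thm:characters}
Let $X$ be any representation of $G$, and let $Y\subseteq X$ be a closed union of finitely many weakly contracting orbits. For every equivariant holonomic $\D$-module $M$, the local cohomology modules $H^j_Y(M)$ are admissible and
\begin{equation}\label{eq:loccoh}
 \sum_j(-1)^j\,[H^j_Y(M)]=\sum_{O\subseteq Y}\sum_\chi a_{O,\chi}(M)\cdot\Theta(O,\chi).
\end{equation}
In particular, \eqref{eq:main} holds for every simple module supported in $Y$.
\end{theorem}

\begin{proof}
We argue by induction on the number of orbits, the case of empty $Y$ being clear. Let $O$ be open in $Y$, and put $Y'=Y\setminus O$. There is a long exact sequence
\[ \cdots\to H^j_{Y'}(M)\to H^j_Y(M)\to H^j_O(M)\to H^{j+1}_{Y'}(M)\to\cdots \]
and a spectral sequence $H^i(U_O,\mc{H}^q_O(M))\Rightarrow H^{i+q}_O(M)$, both $G$-equivariant. Each $\mc{H}^q_O(M)$ is a finite direct sum of modules $\mc{B}(O,\chi)$. By Lemma~\ref{lem:standard}, the $H^j_O(M)$ are admissible, with alternating sum $\sum_\chi a_{O,\chi}(M)\,\Theta(O,\chi)$. This proves \eqref{eq:loccoh}. If $M$ is supported in $Y$, then its left side is $[M]$, and Lemma~\ref{lem:a=p} gives \eqref{eq:main}.
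\end{proof}

\subsection{Recovering composition factors from characters}

\begin{theorem}\label{thm:independence}
Let $Y\subseteq X$ be a closed union of finitely many contracting orbits, and let $\mc{L}$ be a simple equivariant $\D$-module supported in $Y$. There is a finite dimensional virtual $G$-representation $V_{\mc{L}}$ such that, for all $M\in\opmod_G(\D)$ supported in $Y$, the multiplicity of $\mc{L}$ as a composition factor of $M$ is $\langle[M],V_{\mc{L}}\rangle$. In particular, the characters of the simple modules supported in $Y$ are linearly independent.
\end{theorem}

\begin{proof}
Fix $(O,\chi)$ with $O\subseteq Y$. Since $O$ is quasi-affine, the homogeneous bundle with fiber $\chi\oo\det N$ is generated by a finite dimensional $G$-stable space of sections. These generate an equivariant $S$-module $A$, which is supported on $\ol{O}$ and restricts on $U_O$ to the bundle. By homotopy invariance \cite[Theorem~4.1]{Tho}, the class of $A$ in the Grothendieck group of finitely generated equivariant $S$-modules is that of $S\oo V_{O,\chi}$, for a virtual representation $V_{O,\chi}$.

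Let $O'\subseteq Y$ be an orbit, with base point $v'$ and Levi factor $R'$. Taking derived fibers at $v'$ gives
\[ V_{O,\chi}|_{R'}=\sum_i(-1)^i\Tor_i^S(A,\C_{v'}). \]
This is zero if $O'\not\subseteq\ol{O}$, and then $\langle\Theta(O',\chi'),V_{O,\chi}\rangle=0$ by \eqref{eq:Frobenius}. For $O'=O$ it equals $\chi\oo\det N\oo\Lambda_{-1}N^\vee$. Since $\Lambda_{-1}N\oo\Sym N=1$, we obtain
\[ \langle\Theta(O,\chi'),V_{O,\chi}\rangle=\sum_i(-1)^i\dim\Hom_R\Bigl(\chi\oo{\textstyle\bw^i}\mf{u},\chi'\Bigr). \]
The contracting cocharacter acts trivially on $\chi$ and $\chi'$, and with negative weights on $\mf{u}$. So only $i=0$ contributes, and the sum is $1$ for $\chi=\chi'$ and $0$ otherwise.

The matrix $\langle\Theta(O',\chi'),V_{O,\chi}\rangle$ is thus unitriangular for the closure order, and so is the matrix \eqref{eq:p}. By Theorem~\ref{thm:characters}, the matrix $\langle[\mc{L}(O',\chi')],V_{O,\chi}\rangle$ is invertible over $\mathbb{Z}$. Its inverse expresses the required $V_{\mc{L}}$ in terms of the $V_{O,\chi}$.
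\end{proof}

The Theorem on Characters follows from Theorems~\ref{thm:characters} and~\ref{thm:independence} with $Y=X$, in view of Lemmas~\ref{lem:quiver}, \ref{lem:Vinberg}(a) and~\ref{lem:irreducible}.

\subsection{The construction of the simple modules}

Let $X$ be a Vinberg representation, fix $(O,\chi)$, and keep the notation of Section~\ref{subsec:Vinberg}. Choose an irreducible $L$-representation $Q$, of highest weight $\mu$, with a non-zero $R$-equivariant map $\phi:Q\to\chi$. One exists since $L/R$ is affine, so that $\Ind_R^L\chi\neq0$. As $\nu$ is central in $L$ and acts by zero on $\chi$, it acts by zero on $Q$. For an integer $k$ we set
\begin{equation}\label{eq:lambda}
 \ll=\mu+\delta+k\eta.
\end{equation}
By Lemma~\ref{lem:Vinberg}(c), this weight is dominant for $G$ when $k\gg0$. The largest eigenvalue of $\nu$ on $V_\ll$ is then $\ll(\nu)=\delta(\nu)$, and the corresponding eigenspace is the $L$-representation $Q\oo\delta\oo\eta^k$. As an $R$-representation it is $Q\oo\det N$. Projecting onto this eigenspace and applying $\phi$, we get a map
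\begin{equation}\label{eq:generator}
 \psi:V_\ll\longrightarrow Q\oo\det N\longrightarrow\chi\oo\det N.
\end{equation}
It is $H$-equivariant, because $\mf{u}$ lowers the eigenvalues of $\nu$. Sending $z\in V_\ll$ to the matrix coefficient $g\mapsto\psi(g^{-1}z)$ embeds $V_\ll$ into $H^0(U_O,F_0)\subseteq H^0(U_O,\mc{B}(O,\chi))$.

\begin{theorem}\label{thm:construction}
The following hold for all $k\gg0$.
\begin{itemize}
 \item[(a)] $V_\ll$ occurs in no object of $\opmod_G(\D)$ supported in $\pd O$.
 \item[(b)] The multiplicity of $V_\ll$ in $\mc{L}(O,\chi')$ is $\dim\Hom_R(Q,\chi')$, and each copy is killed by the ideal $I$ of $\ol{O}$.
 \item[(c)] The matrix coefficients of $\psi$ generate $\mc{L}(O,\chi)$.
 \item[(d)] If $\phi$ is an isomorphism, then $\mc{L}(O,\chi)$ is the unique simple quotient of $M=P(\ll)/\D IV_\ll$, and $\mc{L}(O,\chi)=M/H^0_{\pd O}(M)$.
\end{itemize}
\end{theorem}

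\begin{proof}
(a) For each orbit $O'\subseteq\pd O$, choose the triple so that $h'$ lies in the Lie algebra of $T$, and put $\nu'=x-h'$. Since $x$ is fixed by $W$, Lemma~\ref{lem:Vinberg}(c),(d) gives for all $w\in W$
\[ (w\eta)(\nu')=-c\,\bigl(|h|^2-(wh,h')\bigr)\leq-c\,|h|\,\bigl(|h|-|h'|\bigr)<0. \]
The weights of $V_\ll$ lie in the convex hull of $W\ll$, so for $k\gg0$ all eigenvalues of $\nu'$ on $V_\ll$ are negative. In the spaces \eqref{eq:Cik} for the orbit $O'$, the element $\nu'$ is then negative on the source and non-negative on the target. Hence these spaces vanish, and $\langle\Theta(O',\chi'),V_\ll\rangle=0$. Now apply \eqref{eq:main} to the simple modules supported in $\pd O$.

(b) Consider the spaces $C^i_j$ of \eqref{eq:Cik} for the pair $(O,\chi')$. The eigenvalues of $\nu$ on the source are at most $\delta(\nu)$, with equality only if $i=0$. Those on the target are at least $\delta(\nu)$, with equality only if $j=0$. So all these spaces vanish except $C^0_0=\Hom_R(Q,\chi')$. By Lemma~\ref{lem:standard},
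\begin{equation}\label{eq:bottom}
 \Hom_G\bigl(V_\ll,H^0(U_O,\mc{B}(O,\chi'))\bigr)=\Hom_G\bigl(V_\ll,H^0(U_O,F_0)\bigr)=\Hom_R(Q,\chi').
\end{equation}
The sections of $F_0$ are killed by $I$. By (a), every copy of $V_\ll$ in $H^0(U_O,\mc{B}(O,\chi'))$ lies in the submodule $\mc{L}(O,\chi')$. This proves (b), and also (c), since $\mc{L}(O,\chi)$ is simple.

(d) The module $M$ is generated by sections killed by $I$, so it is supported in $\ol{O}$. By \eqref{eq:P}, maps out of $M$ correspond to $G$-maps out of $V_\ll$ whose image is killed by $I$. By (a) and (b), the only non-zero map from $M$ to a simple module, up to scaling, is one surjection onto $\mc{L}(O,\chi)$. By adjunction and \eqref{eq:bottom}, the semisimple module $M|_{U_O}$ is isomorphic to $\mc{B}(O,\chi)$. The kernel of the surjection is therefore supported in $\pd O$. It equals $H^0_{\pd O}(M)$, because $H^0_{\pd O}(\mc{L}(O,\chi))=0$.
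\end{proof}

When $G=\hat G_0$, Lemma~\ref{lem:lift} lets us take $\phi$ to be an isomorphism. This completes the proof of the Theorem on the Construction of Simple Modules.

\section{The category of equivariant $\D$-modules}\label{sec:category}

In this section $X$ is an arbitrary finite dimensional representation of $G$, and equivariant modules need not be coherent.

\subsection{Moving towards the zonotope}

We fix a $W$-invariant inner product on the real span of the weights, and use it to identify weights with elements of the Lie algebra of $T$. The zonotope $Z$ of \eqref{eq:Z} is compact, convex and $W$-invariant. For a dominant weight $\ll$, let $z_\ll$ be the point of $Z$ nearest to $\ll$, and put $\nu_\ll=\ll-z_\ll$. The function $(\nu_\ll,\cdot)$ attains its maximum on $Z$ at $z_\ll$.

The vector $\nu_\ll$ is dominant. Indeed, suppose that $(\nu_\ll,\alpha)<0$ for a simple root $\alpha$. Then $(z_\ll,\alpha)>0$. For small $t>0$, the point $z_\ll-t\alpha$ lies on the segment from $z_\ll$ to $s_\alpha z_\ll$, hence in $Z$, and it is nearer to $\ll$ than $z_\ll$ is.

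Now fix a dominant weight $\ll\notin Z$ and write $\nu=\nu_\ll$. Let $J$ be the set of indices with $(\nu,\beta_i)\neq0$. For $i\in J$ choose the sign in $\gamma_i=\pm\beta_i$ so that $c_i=(\nu,\gamma_i)>0$, and for $I\subseteq J$ put $\gamma_I=\sum_{i\in I}\gamma_i$. The maximum of $(\nu,\cdot)$ on $Z$ is
\begin{equation}\label{eq:c0}
 c_0=\sum_{(\nu,\beta_i)>0}c_i,\qquad\text{and}\qquad(\nu,\ll)=c_0+|\nu|^2>c_0.
\end{equation}

\begin{lemma}\label{lem:closer}
Suppose that $I\neq\emptyset$ and $\ll-\gamma_I+\rho=w(\kappa+\rho)$, with $w\in W$ and $\kappa$ dominant. Then $|\nu_\kappa|<|\nu|$.
\end{lemma}

\begin{proof}
Write $z_\ll=\sum t_i\beta_i$ with $0\leq t_i\leq1$. Since $z_\ll$ maximizes $(\nu,\cdot)$, we have $t_i=1$ if $(\nu,\beta_i)>0$, and $t_i=0$ if $(\nu,\beta_i)<0$. Hence $z=z_\ll-\gamma_I$ lies in $Z$. From $\kappa=w^{-1}z+(w^{-1}\rho-\rho)+w^{-1}\nu$ we get
\[ |\nu_\kappa|^2=(\nu_\kappa,\,w^{-1}z-z_\kappa)+(\nu_\kappa,\,w^{-1}\rho-\rho)+(\nu_\kappa,\,w^{-1}\nu). \]
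The first term is at most $0$ because $w^{-1}z\in Z$. The second is at most $0$ because $\nu_\kappa$ is dominant. The third is at most $|\nu_\kappa||\nu|$. If $|\nu_\kappa|\geq|\nu|$, then all three bounds are attained. So $\nu_\kappa=w^{-1}\nu$, and $z$ maximizes $(\nu,\cdot)$ on $Z$. This contradicts $(\nu,z)=c_0-(\nu,\gamma_I)<c_0$.
\end{proof}

\subsection{An exact complex}

Let $x_i$ and $\pd_i$ be the coordinates and partial derivatives of weights $-\beta_i$ and $\beta_i$. For $i\in J$ we set
\[ (a_i,b_i)=\begin{cases}(x_i,-\pd_i)&\text{if }(\nu,\beta_i)>0,\\ (\pd_i,x_i)&\text{if }(\nu,\beta_i)<0.\end{cases} \]
The $a_i$ commute with each other, and $[a_i,b_j]$ is $1$ for $i=j$ and $0$ otherwise. The span $\mf{a}$ of the $a_i$ is the part of $X\oplus X^\vee\subset\D$ on which $\nu$ is negative. Since $\nu$ is dominant, $\mf{a}$ is stable under the negative Borel subgroup $B^-$. We write $\mf{n}^-$ for the sum of the negative root spaces.

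For an equivariant module $M$, consider the Koszul complex
\[ K=M\oo{\textstyle\bw^\bullet}\mf{a}^\vee,\qquad d=\sum_{i\in J}a_i\oo\varepsilon_i, \]
where $\varepsilon_i$ is exterior multiplication by the dual basis vector $a_i^\vee$, of weight $\gamma_i$. This is a complex of $B^-$-representations. Let $C$ be the $\ll$-weight space in the total complex of the Lie algebra homology bicomplex $\bw^\bullet\mf{n}^-\oo K$.

\begin{lemma}\label{lem:exact}
The complex $C$ is exact.
\end{lemma}

\begin{proof}
By equivariance, $\nu$ acts on $M$ as the differential operator
\[ -\sum_i(\nu,\beta_i)\,x_i\pd_i=c_0+\sum_{i\in J}c_i\,b_ia_i. \]
On $\bw^\bullet\mf{a}^\vee$ it acts as $\sum c_i\varepsilon_i\iota_i$, where $\iota_i$ is contraction with $a_i$. The operator $s=\sum c_i\,b_i\oo\iota_i$ satisfies
\[ ds+sd=\sum_{i\in J}c_i\,(b_ia_i\oo1+1\oo\varepsilon_i\iota_i)=\nu-c_0. \]
Thus $\nu$ acts on the cohomology of $K$ by the scalar $c_0$. Its eigenvalues on $\mf{n}^-$ are at most $0$, so those on $\bw^\bullet\mf{n}^-\oo H^\bullet(K)$ are at most $c_0$. By \eqref{eq:c0}, the weight $\ll$ does not occur there. As the bicomplex is bounded, $C$ is exact.
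\end{proof}

If $M$ is admissible, we extend its multiplicities to all weights $\xi$ as follows. We put $m(\xi)=(-1)^{\ell(w)}\langle[M],V_\kappa\rangle$ if $\xi+\rho=w(\kappa+\rho)$ with $\kappa$ dominant, and $m(\xi)=0$ if $\xi+\rho$ is singular.

\begin{theorem}\label{thm:zonotope}
Let $M$ be an equivariant $\D$-module.
\begin{itemize}
 \item[(a)] $M$ is generated by its subrepresentations $V_\ll$ with $\ll\in Z$.
 \item[(b)] If $M$ is admissible and $\ll\notin Z$ is dominant, then
 \begin{equation}\label{eq:recursion}
  m(\ll)=\sum_{\emptyset\neq I\subseteq J}(-1)^{|I|+1}\,m(\ll-\gamma_I).
 \end{equation}
 Up to sign, each non-zero term on the right is the multiplicity of a dominant weight strictly nearer to $Z$ than $\ll$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\ll\notin Z$ be dominant. Refine the decreasing filtration of $\bw^\bullet\mf{a}^\vee$ by degree to a $B^-$-stable filtration with one-dimensional quotients. The weights of the quotients are the $\gamma_I$, $I\subseteq J$. This gives a finite filtration of $C$ by subcomplexes. Up to a shift by $|I|$, the quotient indexed by $I$ has homology
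\[ H_\bullet(\mf{n}^-,M)_{\ll-\gamma_I}. \]
By Kostant's theorem \cite{Kos}, $H_j(\mf{n}^-,V_\kappa)$ has the weights $w(\kappa+\rho)-\rho$ with $\ell(w)=j$, each once. So the displayed homology is $\Hom_G(V_\kappa,M)$, placed in degree $\ell(w)$, if $\ll-\gamma_I+\rho=w(\kappa+\rho)$ with $\kappa$ dominant. It is zero if there is no such $\kappa$. For $I=\emptyset$ it is $\Hom_G(V_\ll,M)$. Taking Euler characteristics, Lemmas~\ref{lem:exact} and~\ref{lem:closer} give (b).

For (a), suppose first that $M\neq0$, and choose $V_\ll\subseteq M$ with $|\nu_\ll|$ minimal. This is possible since only finitely many weights lie within a given distance of $Z$. If $\ll\notin Z$, then by Lemma~\ref{lem:closer} all quotients with $I\neq\emptyset$ are exact. The homology of $C$ is then $\Hom_G(V_\ll,M)\neq0$, contradicting Lemma~\ref{lem:exact}. So every non-zero equivariant module contains some $V_\ll$ with $\ll\in Z$. The quotient of $M$ by the submodule that these subrepresentations generate contains none, and is therefore zero.
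\end{proof}

\subsection{Consequences}

Let $P_Z$ be the direct sum of the modules $P(\ll)$ over the dominant weights $\ll\in Z$. By \eqref{eq:P} and Theorem~\ref{thm:zonotope}(a), it is a finitely generated projective generator, which completes the proof of the Theorem on Generators. Morita theory now gives the following.

\begin{corollary}
For any representation $X$, the functor $M\mapsto\bigoplus_{\ll\in Z}\Hom_G(V_\ll,M)$ is an equivalence between $\opmod_G(\D)$ and the category of finitely generated right modules over $\End_\D(P_Z)$.
\end{corollary}

For instance, if $Y$ is any $G$-stable closed subset, the vanishing of $H^j_Y(S)$ can be tested on the finitely many weights in $Z$. The results of Section~\ref{sec:simples} also become finite.

\begin{corollary}
In the cases \textup{(V)} and \textup{(Q)}, the composition factors of $M\in\opmod_G(\D)$ are determined by the multiplicities $\langle[M],V_\ll\rangle$ with $\ll\in Z$. In case \textup{(V)}, the kernel of the surjection $P(\ll)\to\mc{L}(O,\chi)$ defined by \eqref{eq:generator} is generated by its isotypic components with highest weights in $Z$, and these span a finite dimensional space.
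\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:independence} with Theorem~\ref{thm:zonotope}(b) for the first claim. For the second, apply Theorem~\ref{thm:zonotope}(a) to the kernel, which is admissible by Theorem~\ref{thm:characters}.
\end{proof}

\begin{remark}
In general no weight of $Z$ can be omitted. If $G=\C^*$ acts on $\C$ with weight $d>0$, then $Z=[0,d]$. The simple modules are $\C[x]$, $\C[x^{\pm1}]/\C[x]$, and $x^{j/d}\C[x^{\pm1}]$ for $0<j<d$. Each of these $d+1$ modules contains exactly one weight of $Z$, and no two contain the same one.
\end{remark}

\section{Some character calculations}\label{sec:examples}

We write $E$ for the simple module supported at the origin, so that $[E]=\Theta(\{0\},1)$ is the character of $\det X\oo\Sym X$. Our first calculation extends the one in \cite{Rai17} from Veronese cones to the cones over all flag varieties. The ambient representation usually has infinitely many orbits.

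\begin{theorem}\label{thm:cones}
Let $X$ be an irreducible representation such that the image of $G$ contains the scalars, and let $O$ be the orbit of a highest weight vector. Let $d$ be the dimension of the flag variety $\mathbb{P}(O)$, and let $b$ be its largest Betti number. Then
\[ [\mc{L}(O,1)]=\Theta(O,1)+(-1)^{d+1}\,b\cdot[E],\qquad[\mc{L}(O,\chi)]=\Theta(O,\chi)\ \text{ for }\chi\neq1. \]
\end{theorem}

\begin{proof}
The origin is contracting because of the scalars. Take an antidominant cocharacter whose centralizer is a Levi factor of the stabilizer of $\C v$, and correct a multiple of it by scalars so that it fixes $v$. It is positive on $X/\C v$ and negative on $\mf{u}$, so $O$ is contracting. Theorem~\ref{thm:characters} therefore applies to $\ol{O}=O\cup\{0\}$.

The stalk of $\IC(O,1)$ at the vertex is the primitive cohomology of $\mathbb{P}(O)$, shifted by $d+1$. The primitive cohomology lies in even degrees, and its total dimension is $b$ by the hard Lefschetz theorem. Since $\mathbb{P}(O)$ is simply connected, a non-trivial $\chi$ has non-trivial monodromy along the fibers $\C^*$ of $O\to\mathbb{P}(O)$. Then $H^\bullet(O,\chi)=0$, and the stalk of $\IC(O,\chi)$ at the vertex vanishes.
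\end{proof}

\begin{example}
Let $G=\GL_2$ act on $X=\Sym^3\C^2$, and let $w_0,w_1$ be the basis of $\C^2$. We use the names of \cite{LRW} for orbits and modules; our $V_\ll$ has class $e^{\ll^\vee}$ there.

For the orbit $O_2$ of $w_0^3$ we have $R=\{\operatorname{diag}(\xi,\alpha):\xi^3=1\}$. The weights on $N$ are $\xi\alpha^2$ and $\alpha^3$, and the weight on $\mf{u}$ is $\xi\alpha^{-1}$. Hence
\[ \Theta(O_2,\xi^j)=\Ind_R^G\frac{\xi^{j+1}\alpha^5\,(1-\xi^{-1}\alpha)}{(1-\xi\alpha^2)(1-\alpha^3)}. \]
Define $n_i$ by $\sum n_it^i=1/((1-t^2)(1-t^3))$. The coefficient of $\xi^a\alpha^b$ in the series above is $n_{b-5}-n_{b-6}$ if $a+b\equiv j\pmod 3$, and zero otherwise. The sum over the weights of $V_\ll$ telescopes, and we find
\[ \langle\Theta(O_2,\xi^j),V_\ll\rangle=\begin{cases}n_{\ll_1-5}-n_{\ll_2-6}&\text{if }\ll_1+\ll_2\equiv j\pmod3,\\0&\text{otherwise.}\end{cases} \]
Theorem~\ref{thm:cones} now gives the characters of $D_0,D_1,D_2$, in agreement with \cite[Section~3.2]{LRW}.

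For the orbit $O_3$ of $w_0^2w_1$ we have $R=\{\operatorname{diag}(\alpha,\alpha^{-2})\}$ and $\mf{u}=0$, and $N$ has weight $\alpha^{-6}$. So $\langle\Theta(O_3,1),V_\ll\rangle$ counts the weights $(a,b)$ of $V_\ll$ for which $2b-a$ is a positive multiple of $6$. The closure of $O_3$ is homeomorphic to a cone over $\mathbb{P}^1\times\mathbb{P}^1$, so \eqref{eq:main} gives for $P=\mc{L}(O_3,1)$
\[ [P]=\Theta(O_3,1)-\Theta(O_2,1)-2\,[E]. \]
For $\ll=(4,2)$, $(3,-3)$, $(6,6)$, $(9,6)$ the multiplicities are $1,1,0,0$, as found in \cite[Section~3.3]{LRW}.
\end{example}

Our last example shows that weak contraction is not enough in Theorem~\ref{thm:independence}.

\begin{example}\label{ex:dependent}
Let $G=\Symp_{2m}\times\SO_3\times\GL_1$ act on $\Hom(\C^3,\C^{2m})$, with $m\geq2$. Let $v$ lie in the dense orbit $O$, and let $z$ span the kernel of $\omega_v$. The symplectic transvections along $v(z)$ fix $v$ and form a normal subgroup of $H$, so they give an $R$-stable line in $\mf{u}$. If $(g,o,t)\in H$, then $t^4=1$ because the norm of $\omega_v$ is preserved. Moreover $oz=\pm z$, so $gv(z)=\pm t^{-1}v(z)$. Thus $R$ acts on the line by the character $\epsilon=t^{-2}$, whose square is trivial.

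It follows that $\Lambda_{-1}\mf{u}^\vee$ is divisible by $1-\epsilon$, and hence
\[ \Theta(O,1)+\Theta(O,\epsilon)=0. \]
By \eqref{eq:main}, the characters of the simple modules are linearly dependent. In particular, on this irreducible representation with finitely many orbits, some simple equivariant $\D$-module has no witness weight.
\end{example}

\begin{thebibliography}{SVdB}

\bibitem[BGR]{BGR} G.~Bellamy, S.~Gunningham, and S.~Raskin, \emph{Projective generation for equivariant $\D$-modules}, arXiv:1905.05073.

\bibitem[FRW]{FRW} L.~M.~Feh\'er, R.~Rim\'anyi, and A.~Weber, \emph{Motivic Chern classes and K-theoretic stable envelopes}, arXiv:1802.01503.

\bibitem[HLS]{HLS} D.~Halpern-Leistner and S.~V Sam, \emph{Combinatorial constructions of derived equivalences}, J. Amer. Math. Soc. \textbf{33} (2020).

\bibitem[Hoc]{Hoc} G.~Hochschild, \emph{Cohomology of algebraic linear groups}, Illinois J. Math. \textbf{5} (1961).

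\bibitem[HTT]{HTT} R.~Hotta, K.~Takeuchi, and T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.

\bibitem[Jan]{Jan} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Kac]{Kac} V.~G.~Kac, \emph{Some remarks on nilpotent orbits}, J. Algebra \textbf{64} (1980).

\bibitem[Kem]{Kem} G.~Kempf, \emph{The Grothendieck--Cousin complex of an induced representation}, Adv. Math. \textbf{29} (1978).

\bibitem[KKY]{KKY} T.~Kimura, S.~Kasai, and O.~Yasukura, \emph{A classification of the representations of reductive algebraic groups which admit only a finite number of orbits}, Amer. J. Math. \textbf{108} (1986).

\bibitem[KV]{KV} A.~W.~Knapp and D.~A.~Vogan, \emph{Cohomological induction and unitary representations}, Princeton Univ. Press, 1995.

\bibitem[Knu]{Knu} A.~Knutson, \emph{Positive formulae for $K$-types of $\SL_3(\mathbb{R})$-irreps and a Blattner formula for smooth $K$-orbit closures}, arXiv:1410.0038.

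\bibitem[Kos]{Kos} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961).

\bibitem[Lor]{Lor} A.~C.~L\H{o}rincz, \emph{Holonomic functions and prehomogeneous spaces}, arXiv:2102.00766.

\bibitem[LP1]{LP1} A.~C.~L\H{o}rincz and M.~Perlman, \emph{Equivariant $\D$-modules on alternating senary 3-tensors}, arXiv:1809.08955.

\bibitem[LP2]{LP2} A.~C.~L\H{o}rincz and M.~Perlman, \emph{Equivariant $\D$-modules on $2\times2\times n$ hypermatrices}, arXiv:2309.07697.

\bibitem[LRW]{LRW} A.~C.~L\H{o}rincz, C.~Raicu, and J.~Weyman, \emph{Equivariant $\D$-modules on binary cubic forms}, arXiv:1712.09932.

\bibitem[LWa]{LWa} A.~C.~L\H{o}rincz and U.~Walther, \emph{On categories of equivariant $\D$-modules}, Adv. Math. \textbf{351} (2019).

\bibitem[LWe]{LWe} A.~C.~L\H{o}rincz and J.~Weyman, \emph{Local cohomology on a subexceptional series of representations}, arXiv:1910.13820.

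\bibitem[Lus90]{Lus90} G.~Lusztig, \emph{Canonical bases arising from quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{3} (1990).

\bibitem[Lus10]{Lus10} G.~Lusztig, \emph{Graded Lie algebras and intersection cohomology}, in: Representation theory of algebraic groups and quantum groups, Birkh\"auser, 2010; arXiv:math/0604535.

\bibitem[MV]{MV} R.~MacPherson and K.~Vilonen, \emph{Elementary construction of perverse sheaves}, Invent. Math. \textbf{84} (1986).

\bibitem[Per]{Per} M.~Perlman, \emph{Equivariant $\D$-modules on $2\times2\times2$ hypermatrices}, arXiv:1809.00352.

\bibitem[Rai16]{Rai16} C.~Raicu, \emph{Characters of equivariant $\D$-modules on spaces of matrices}, Compos. Math. \textbf{152} (2016).

\bibitem[Rai17]{Rai17} C.~Raicu, \emph{Characters of equivariant $\D$-modules on Veronese cones}, Trans. Amer. Math. Soc. \textbf{369} (2017).

\bibitem[SK]{SK} M.~Sato and T.~Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. \textbf{65} (1977).

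\bibitem[Som]{Som} E.~Sommers, \emph{Irreducible local systems on nilpotent orbits}, Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{13} (2018).

\bibitem[SVdB]{SVdB} \v{S}.~\v{S}penko and M.~Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. \textbf{210} (2017).

\bibitem[Tho]{Tho} R.~W.~Thomason, \emph{Algebraic $K$-theory of group scheme actions}, in: Algebraic topology and algebraic $K$-theory, Ann. of Math. Stud. \textbf{113}, 1987.

\bibitem[VdB]{VdB} M.~Van den Bergh, \emph{Local cohomology of modules of covariants}, Adv. Math. \textbf{144} (1999).

\bibitem[Vin76]{Vin76} \`E.~B.~Vinberg, \emph{The Weyl group of a graded Lie algebra}, Math. USSR-Izv. \textbf{10} (1976).

\bibitem[Vin79]{Vin79} \`E.~B.~Vinberg, \emph{Classification of homogeneous nilpotent elements of a semisimple graded Lie algebra}, Trudy Sem. Vektor. Tenzor. Anal. \textbf{19} (1979); English transl., Selecta Math. Soviet. \textbf{6} (1987).

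\end{thebibliography}

\end{document}
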